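\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pf}{\par\noindent\textbf{Proof.~}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{proper}[thm]{Property}
\newtheorem{lem}[thm]{Lemma}

\title{Stable minimal surfaces in a slab of $\HH^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that a complete two-sided stable minimal surface immersed in a horizontal slab of height $\pi$ of $\HH^2\times\R$ is an entire graph or the parabolic catenoid. No assumption is made on topology, properness or embeddedness. In a slab of smaller height, a complete two-sided minimal surface has finite index if and only if it is proper and has finite topology. The starting point is a sharp height estimate for stable domains, valid in $S\times\R$ whenever the surface $S$ has curvature at least $-1$. The analogous Bernstein theorem is false in $\HH^5\times\R$.
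\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020):} 53A10, 53C42, 53C21.

\noindent\textbf{Key words:} Minimal surfaces. Stability. Index. Bernstein theorem. Catenoids.

\section{Introduction}

The catenoids of $\HH^2\times\R$ lie in horizontal slabs, and their heights fill the interval $(0,\pi)$. Extending Lindel\"of's 1870 theorem on the Euclidean catenoid \cite{Lin}, B\'erard and Sa Earp \cite{BS1,BS2} determined their maximal stable domains of revolution. They found that a half-catenoid can be enlarged without losing stability, and noticed that in all their examples this gain goes together with bounded height. The whole catenoid is nevertheless unstable. As the neck grows, the catenoids converge to the \emph{parabolic catenoid} of Hauswirth and Daniel \cite{Hau,Dan}, given in the half-plane model by
\[
\cP=\{(x,y,t)\in\HH^2\times\R \;|\; y=\cos t,\ |t|<\pi/2\}.
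\]
This surface has height $\pi$ and is stable.

\medskip
We show that the threshold $\pi$ does not come from the symmetry of these examples. Our main result is the following Bernstein theorem (Theorem~\ref{T-bern}).

\begin{quote}
\emph{A complete two-sided stable minimal surface immersed in $\HH^2\times[-\frac\pi2,\frac\pi2]$ is an entire graph or is congruent to $\cP$.}
\end{quote}

\noindent Conversely, entire minimal graphs are stable, and there is one for every continuous boundary value at infinity \cite{NR}.

\medskip
Three further results complete the picture. The first is local. Let $S$ be any surface with curvature at least $-1$. A stable minimal geodesic ball of radius $R>2\pi$ in $S\times\R$, whose tangent plane at the center is vertical, has height at least
\[
\pi\sqrt{1-4\pi^2/R^2}
\]
(Theorem~\ref{T-height}). The constant $\pi$ and the order $R^{-2}$ of the correction are optimal.

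The second concerns the index. In $\R^3$, finite index is equivalent to finite total curvature \cite{FC}. The catenoids show that this is false in $\HH^2\times\R$, as was pointed out in \cite{BS1}. We give the statement which replaces it in a slab of height less than $\pi$: \emph{a complete two-sided minimal surface has finite index if and only if it is properly immersed and has finite topology} (Theorem~\ref{T-index}).

The third concerns higher dimensions. The heights of the catenoids of $\HH^n\times\R$ fill $(0,\frac{\pi}{n-1})$, and all of them are unstable \cite{BS1}. One might therefore expect a Bernstein theorem below this height. We give counterexamples for $n=5$, $n=7$ and all $n\ge9$ (Theorem~\ref{T-high}).

\medskip
The surfaces under consideration may have exponential area growth, so that the logarithmic cut-off arguments used in $\R^3$ are not available. We work instead with curves on the surface, namely one-dimensional $\mu$-bubbles in the sense of Gromov \cite{Gro}. The use of a positive Jacobi field $u$ as a weight goes back to \cite{SY,FC}, and the variational formulas for weighted $\mu$-bubbles are standard \cite{CL,CS}. Two ingredients are specific to this paper. If $h$ is the height and $v$ the vertical Jacobi field, the weight $u\cos^2h$ and the prescribed curvature $\pm2|v|$ make the second variation a negative sum of squares, all of which vanish on $\cP$. Moreover, such curves can be produced without barriers, by cutting the universal cover of an annulus along a nodal line of $v$.

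\medskip
The closest earlier result is the slab theorem of Collin, Hauswirth and Rosenberg \cite{CHR}. In a slab of height less than $\pi$, the ends of a properly immersed minimal surface of finite topology are multigraphs, and a properly embedded simply connected minimal surface is an entire graph. Their proof drags catenoids along the surface and uses both properness and the topological assumption. We use their theorem for one implication in Theorem~\ref{T-index}. The height $\pi$ also governs the asymptotic Plateau problem, see Sa Earp and Toubiana \cite{ST1} and, for area minimizing surfaces, Coskunuzer \cite{Cos}. For surfaces which are merely stable, comparison with catenoids is not available. Curvature estimates show that they are nearly horizontal in very thin slabs, as in \cite{ST2}, but give no sharp bound. For Euclidean slabs in all dimensions, see \cite{CM}.

\medskip
Section~\ref{S-pre} collects notations and known facts. The height estimate is proved in Section~\ref{S-height} and the Bernstein theorem in Section~\ref{S-bern}. Section~\ref{S-index} deals with finite index and Section~\ref{S-high} with $\HH^n\times\R$. The second variation formula is derived in Appendix~A.

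\section{Preliminaries}\label{S-pre}

All minimal immersions are connected, without boundary and two-sided, with unit normal $N$ and second fundamental form $A$. The Jacobi operator is
\[
J=-\Delta-\big(|A|^2+\widehat{\mathrm{Ric}}(N,N)\big),
\]
and a \emph{Jacobi field} is a solution of $Ju=0$. A domain $D$ is \emph{stable} if $\int fJf\ge0$ for all $f\in C_0^\infty(D)$; this is called weakly stable in \cite{BS2}. The \emph{index} is the supremum of the dimensions of the subspaces of $C_0^\infty$ on which this form is negative definite. Distances and balls $B(p,R)$ are intrinsic. A \emph{slab of height $\ell$} is a set $\HH^2\times[t_0,t_0+\ell]$.

\begin{proper}[Stability criterion, \cite{FCS}]\label{P-stab}
A non-compact domain is stable if and only if it carries a positive function $u$ with $Ju\ge0$. One can then choose $u$ with $Ju=0$. In particular, its universal cover is stable.
\end{proper}

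\begin{proper}[Finite index, \cite{FC,Dev}]\label{P-ind}
A complete minimal surface has finite index if and only if it carries a positive Jacobi field outside a compact set.
\end{proper}

\begin{proper}[Curvature estimate, \cite{RST}]\label{P-comp}
There is a constant $C_0$ such that $|A|(p)\le C_0$ on any minimal surface of $\HH^2\times\R$ on which $B(p,1)$ is relatively compact and stable.
\end{proper}

Property~\ref{P-comp} has the following standard consequence. Let $M$ be complete and contained in a slab. Let $x_i\in M$ be such that, for each $R$, the ball $B(x_i,R)$ is stable for large $i$. Bring the points $x_i$ to a fixed vertical line by horizontal isometries. Then a subsequence of the pointed immersions converges smoothly on compact sets to a complete minimal immersion in the same slab. We call it a \emph{limit of $(M,x_i)$}.

\medskip
Let $S$ be a Riemannian surface with curvature $K_S\ge-1$, and let $M\looparrowright S\times\R$ be minimal, with Gauss curvature $K$ and height function $h=t|_M$. We put
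\[
v=\langle N,\partial_t\rangle,\qquad \tau=|\nabla h|=\sqrt{1-v^2},\qquad k=|A|/\sqrt2 .
\]
Since $\partial_t$ is parallel and $A$ is traceless,
\begin{equation}\label{E-basic}
\Delta h=0,\qquad Jv=0,\qquad |\nabla v|=|A\nabla h|=k\tau .
\end{equation}
We have $\widehat{\mathrm{Ric}}(N,N)=K_S\tau^2$, and the Gauss equation reads $K=K_Sv^2-k^2$. Hence
\begin{equation}\label{E-gauss}
K+|A|^2+\widehat{\mathrm{Ric}}(N,N)=k^2+K_S\ge k^2-1 .
\end{equation}
We call $\cV=\{v=0\}$ the \emph{vertical set} of $M$.

\begin{lem}\label{L-forest}
Assume that $M$ is stable, diffeomorphic to a plane, and that $v\not\equiv0$. Then $\cV$ is a locally finite graph without cycles, and each of its points lies on a properly embedded line contained in $\cV$.
\end{lem}

\pf Near each of its points, the nodal set of $v$ consists of finitely many arcs passing through that point \cite{Che}. So $\cV$ is a locally finite graph with no endpoints and no isolated points. A cycle would bound a disc. If $u$ is a positive Jacobi field, then $\mathrm{div}(u^2\nabla(v/u))=0$. By the maximum principle $v$ would vanish on the disc, hence everywhere by unique continuation. Thus there is no cycle, and a path in $\cV$ which never turns back is embedded and can be continued until it leaves every compact set. \qed

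Finally, we parametrize $\cP$ by $y=1/\cosh s$, $\sin t=\tanh s$. The induced metric is $ds^2+\cosh^2\!s\,dx^2$, so that $\cP$ is isometric to $\HH^2$, and
\[
|v|=|\tanh s|,\qquad k=\tau=\cos h=1/\cosh s .
\]
The function $1/\cosh s$ is a Jacobi field, so $\cP$ is stable. The vertical set of $\cP$ is the geodesic $\{s=0\}$, along which $|\nabla v|=1$. We call it the \emph{waist}.

\section{Stable domains in $S\times\R$}\label{S-height}

\subsection{Basic formulas}\label{SS-basic}

In this subsection and the next, $M\looparrowright S\times\R$ is diffeomorphic to a plane, is not necessarily complete, and carries a positive Jacobi field $u$. We assume that $|h|<\ell/2$, where $0<\ell\le\pi$. Put
\[
\delta=1-\frac{\ell^2}{\pi^2},\qquad \beta=2-\delta,\qquad w=\log u,\qquad \psi=\beta\log\cos\frac{\pi h}{\ell},\qquad W=w+\psi .
\]
Since $h$ is harmonic, $\Delta\psi=-\beta(\pi/\ell)^2\tau^2-|\nabla\psi|^2/\beta$, and $\beta(\pi/\ell)^2=\frac{2-\delta}{1-\delta}\ge2+\delta$. Together with $Ju=0$ and (\ref{E-gauss}), this gives
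\begin{equation}\label{E-W}
K-\Delta W\ \ge\ k^2-1+(2+\delta)\tau^2+|\nabla w|^2+\frac1\beta|\nabla\psi|^2 .
\end{equation}

Let $X$ be a covering of a domain of $M$, to which we lift the metric and all the functions above. Let $\mu$ be a smooth function on $X$. Along a curve $c\subset X$ with unit normal $n$ and curvature $\kappa=\mathrm{div}_c\,n$, a prime denotes the derivative with respect to arc-length, and a subscript $n$ the normal derivative. We say that $c$ is a \emph{stable $\mu$-curve} if $\kappa+W_n=\mu$ and if
\begin{equation}\label{E-second}
\int_c \chi'^2+\chi\chi'W'+\chi^2\Big(\tfrac14W'^2+\Delta W-K+\mu W_n-\mu^2-\mu_n\Big)\ \ge\ 0
\end{equation}
for every compactly supported Lipschitz function $\chi$ on $c$. By Appendix~A, this holds for the boundary of a set $\Omega$ which minimizes $\int_{\partial\Omega}e^W-\int_\Omega\mu e^W$ under compactly supported changes. We define
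\begin{equation}\label{E-P}
P=k^2-1+(2+\delta)\tau^2+\tfrac14(1+\delta)\mu^2-|\nabla\mu| .
\end{equation}

\begin{lem}\label{L-ineq}
Let $c$ be a stable $\mu$-curve and let $\chi$ be as above.
\begin{enumerate}
\item We have $\int_c\chi^2P\le4\int_c\chi'^2$.
\item If $\ell=\pi$, we have $\int_c\chi^2\big(P+\frac1{10}|\nabla\psi-\mu n|^2\big)\le8\int_c\chi'^2$.
\end{enumerate}
\end{lem}

\pf Insert (\ref{E-W}) in (\ref{E-second}) and use $-\mu_n\le|\nabla\mu|$. Since $3-\beta=1+\delta$, the normal terms are
\[
\mu W_n-\mu^2-w_n^2-\frac{\psi_n^2}\beta
=-\Big(w_n-\frac\mu2\Big)^2-\frac1\beta\Big(\psi_n-\frac{\beta\mu}2\Big)^2-\frac{1+\delta}4\mu^2 .
\]
For the tangential terms, $\beta\le2$ gives $w'^2+\psi'^2/\beta\ge\frac13W'^2$, and $\chi\chi'W'-\frac1{12}\chi^2W'^2\le3\chi'^2$. This proves Assertion~1. When $\ell=\pi$ we have $\beta=2$, and we use instead
\[
w'^2+\tfrac12\psi'^2\ge\tfrac27W'^2+\tfrac1{10}\psi'^2,\qquad
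\chi\chi'W'-\tfrac1{28}\chi^2W'^2\le7\chi'^2 .
\]
Assertion~2 follows because $|\nabla\psi-\mu n|^2=\psi'^2+(\psi_n-\mu)^2$. \qed

\subsection{Existence of stable $\mu$-curves}\label{SS-exist}

Fix $q\in M$ and a diffeomorphism from $M$ to $\mathbb C$ which sends $q$ to $0$. Let $Z=\{a_1\le|z|\le a_2\}$ with $a_1>0$, and let $Z'$ be a concentric closed annulus in the interior of $Z$. The universal cover of $Z$ is a strip $X=[a_1,a_2]\times\R$, with angular coordinate $\vartheta\in\R$. The metric and the function $W$ are periodic on $X$. Let $X'\subset X$ be the preimage of $Z'$.

\begin{lem}\label{L-exist}
Let $\mu$ be smooth on $X$. Assume that $\mu=\pm\mu_\infty$ for $\pm\vartheta$ large, where $\mu_\infty\ge0$ is the lift of a function on $Z$ which does not vanish identically on $Z'$. Then some compact arc of a stable $\mu$-curve joins the two boundary lines of $X'$.
\end{lem}

\pf For a set $\Omega$ of locally finite perimeter in the interior $X^\circ$ of $X$, let
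\[
F(\Omega)=\int_{\partial^*\Omega\cap X^\circ}e^W+\int_X\big(\mathbf 1_{\{\vartheta>0\}}-\mathbf 1_\Omega\big)\,\mu\,e^W .
\]
The second integrand is non-negative outside a fixed compact set. Hence $F$ is bounded below and lower semicontinuous for local $L^1$ convergence. It is finite at $\{\vartheta>0\}$, and the perimeters of a minimizing sequence are bounded. So there is a minimizer $\Omega$. By interior regularity (see \cite{Mag}), $\partial\Omega\cap X^\circ$ is a smooth curve, properly embedded in $X^\circ$. It has finite total length and its components are stable $\mu$-curves.

By Sard's theorem, we can enlarge $X'$ slightly to a closed strip $X''\subset X^\circ$ whose two boundary lines are transverse to $\partial\Omega$. The components of $\partial\Omega\cap X^\circ$ which meet $X''$ have lengths bounded below by a positive constant. For closed components, this is because $\kappa=\mu-W_n$ is bounded and the metric is periodic. The other components have finite length, so they run out to $\partial X$. Therefore only finitely many components meet $X''$, and $\partial\Omega\cap X''$ is compact.

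Each of the two ends of $X''$ is thus contained in $\Omega$ or in its complement. The integral of $\mu_\infty e^W$ over either end is infinite, while $F(\Omega)$ is finite. So $\Omega$ contains the end $\vartheta\to+\infty$ and misses the end $\vartheta\to-\infty$. It follows that each boundary line of $X''$ meets $\partial\Omega$ an odd number of times. One of the arcs of the compact $1$-manifold $\partial\Omega\cap X''$ must then join the two lines. \qed

We shall apply this lemma in the following situation. Let $\gamma\subset\cV$ be a properly embedded ray issuing from $q$. It contains an arc which joins the two boundary circles of $Z$ and whose interior lies in the interior of $Z$. Let $\gamma_0$ be \emph{one} lift of this arc to $X$. It divides $X$ into two parts. We let $\sigma=1$ on the part which contains the end $\vartheta\to+\infty$, and $\sigma=-1$ on the other part. For $\varepsilon>0$, choose a smooth function $g$ on $[0,\infty)$ which vanishes near $0$ and satisfies
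\[
0\le g'\le2,\qquad 2t-\varepsilon\le g(t)\le2t .
\]
Given a smooth function $f$ on $X$ which vanishes on $\gamma_0$, we put
\begin{equation}\label{E-mu}
\mu=\sigma\,g\big(\sqrt{v^2+f^2}\big).
\end{equation}
This function vanishes near $\gamma_0$, so it is smooth. By (\ref{E-basic}),
\begin{equation}\label{E-mu2}
\tfrac14\mu^2\ge v^2+f^2-\varepsilon\sqrt{v^2+f^2},\qquad
|\nabla\mu|\le2\sqrt{k^2\tau^2+|\nabla f|^2}.
\end{equation}

\subsection{The height of a stable domain}

\begin{thm}\label{T-height}
Let $M\looparrowright S\times\R$ be a minimal surface, where $K_S\ge-1$. Let $p\in\cV$ and $R>2\pi$. If $B(p,R)$ is relatively compact in $M$ and stable, then
\[
\sup_{B(p,R)}h-\inf_{B(p,R)}h\ \ge\ \pi\sqrt{1-\frac{4\pi^2}{R^2}} .
\]
\end{thm}

\pf Assume the contrary. After a vertical translation, $|h|<\ell/2$ on $B(p,R)$ for some $\ell$ such that $\delta=1-\ell^2/\pi^2>4\pi^2/R^2$. The ball is not compact, because the harmonic function $h$ is not constant. We have $v\not\equiv0$ on it, since otherwise $h$ would vary by $2R$ along its gradient line through $p$.

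Replace $M$ by the universal cover of $B(p,R)$, and let $q$ be a lift of $p$. By Property~\ref{P-stab}, we are in the situation of Subsection~\ref{SS-basic}. For $R'<R$, the closed ball $\overline B(q,R')$ is compact. Choose $Z'$ so large that its inner circle lies in $B(q,R-R')$, its outer circle encloses $\overline B(q,R')$, and $v\not\equiv0$ on $Z'$.

Lemma~\ref{L-forest} provides a ray $\gamma\subset\cV$ issuing from $q$. Define $\mu$ by (\ref{E-mu}) with $f=0$. For small $\varepsilon$, Lemma~\ref{L-exist} applies with $\mu_\infty=g(|v|)$. It gives an arc of a stable $\mu$-curve, of length $L\ge2R'-R$. By (\ref{E-P}), (\ref{E-mu2}) and $v^2+\tau^2=1$,
\[
P\ \ge\ k^2-1+(2+\delta)\tau^2+(1+\delta)v^2-2k\tau-2\varepsilon\ =\ (k-\tau)^2+\delta-2\varepsilon .
\]
Assertion~1 of Lemma~\ref{L-ineq}, with $\chi=\sin(\pi s/L)$, yields $\delta-2\varepsilon\le4\pi^2/L^2$. Letting $\varepsilon\to0$ and then $R'\to R$, we obtain $\delta\le4\pi^2/R^2$, a contradiction. \qed

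\noindent\textbf{Remark.} The surface $\cP$ shows that the constant $\pi$ is optimal. The theorem bounds the defect from $\pi$ by $(2\pi^3+o(1))R^{-2}$. We shall see in Section~\ref{S-high} that there are stable balls on catenoids whose defect is at least $(\pi^3/16+o(1))R^{-2}$.

\section{Stable surfaces in $\HH^2\times\R$}\label{S-bern}

\subsection{Surfaces with compact vertical set}

Let $\pr:M\to\HH^2$ denote the vertical projection.

\begin{lem}\label{L-graph}
Let $M$ be a complete minimal surface in a slab of any height, and assume that $\cV$ is compact.
\begin{enumerate}
\item The map $\pr$ is proper and $M$ has finite topology. Each end is a finite-sheeted multigraph, with bounded gradient, over the complement of a disc.
\item If $\cV$ is empty, then $M$ is an entire graph.
\end{enumerate}
\end{lem}

\pf Let $Q\subset M$ be a non-empty compact regular domain with $\cV$ in its interior. Outside $\cV$, the function $|v|$ is a positive Jacobi field. If $v(x_i)\to0$ along a divergent sequence, we may therefore take a limit of $(M,x_i)$. On this limit $v$ does not change sign and has a zero, so $v\equiv0$ by the maximum principle. Then $|\nabla h|\equiv1$, which is impossible for a bounded function on a complete surface. Hence $|v|\ge b>0$ outside $Q$.

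Outside $Q$, the pull-back of the metric of $\HH^2$ by $\pr$ is thus at least $b^2$ times the induced metric. For this pull-back metric, any point $x\notin Q$ is joined to $\partial Q$ by a shortest geodesic. Its projection is a geodesic segment of $\HH^2$ of the same length. It follows that
\[
d_{\HH^2}\big(\pr(x),\pr(Q)\big)\ \ge\ b\,d(x,Q)-\mathrm{diam}\,\pr(Q),
\]
so that $\pr$ is proper. Over the complement of a disc containing $\pr(Q)$, it is a proper local diffeomorphism, hence a finite covering. This proves Assertion~1. If $\cV$ is empty, then $\pr$ is a covering of $\HH^2$, hence a diffeomorphism. \qed

\subsection{Vertical rays in the slab of height $\pi$}\label{SS-rays}

In this subsection, $M$ is a fixed complete, simply connected, stable minimal surface in $\HH^2\times\R$ with $|h|<\pi/2$. We use the notations of Subsection~\ref{SS-basic} with $\ell=\pi$, so that $\delta=0$ and $\psi=2\log\cos h$. The letter $C$ denotes positive constants which depend only on $M$.

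Since $K=-v^2-k^2\le0$, the surface $M$ is a Hadamard surface. By Property~\ref{P-comp}, it has bounded geometry. The Harnack inequality and interior gradient estimates, applied to $u$ and to the positive harmonic functions $\frac\pi2\pm h$, give $|\nabla w|\le C$ and $\tau\le C\cos h$. In particular $|\nabla W|\le C$. Since $|\nabla v|\le C$, there is also $d_0\in(0,1]$ such that
\begin{equation}\label{E-near}
\tau^2\ge3/4\quad\text{and}\quad\cos h\ge1/C\qquad\text{within distance $d_0$ of $\cV$.}
\end{equation}

We say that a sequence $(x_i)$ in $M$ is \emph{parabolic} if every limit of $(M,x_i)$ is an embedding onto $\cP$, up to a horizontal isometry. A sequence at bounded distance from a parabolic sequence is parabolic. Along a curve in $M$, we put
\[
E=(k-\tau)^2+\psi'^2+\big(|\nabla\psi|-2|v|\big)^2 .
\]

\begin{lem}\label{L-rigid}
Let $c_i:[-1,1]\to M$ be unit speed curves with uniformly bounded curvature, and let $x_i=c_i(0)$. If $\inf_i\cos h(x_i)>0$ and $\int_{c_i}E\to0$, then $(x_i)$ is parabolic.
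\end{lem}

\pf Let $M_\infty$ be a limit of $(M,x_i)$. A subsequence of $(c_i)$ converges in $C^1$ to a unit speed curve $c$ in $M_\infty$ along which $E=0$. Since $\psi'=0$, the height is a constant $h_0\in(-\frac\pi2,\frac\pi2)$ on $c$. The equality $|\nabla\psi|=2|v|$ reads $\tau|\tan h_0|=|v|$. Hence
\[
|v|=|\sin h_0|,\qquad k=\tau=\cos h_0>0\qquad\text{along $c$.}
\]
Thus $c$ is a regular level curve of $h$ on which $v$ is constant. It follows that $\langle A\nabla h,c'\rangle=0$, so $c$ is a line of curvature, with normal curvature $\pm k$. This normal curvature is $\pm\tau$ times the curvature of $c$ in the totally geodesic slice $\HH^2\times\{h_0\}$. So $c$ is an arc of a horocycle.

The surface $M_\infty$ makes a constant angle with the slice along this horocycle. The same angle occurs, with both signs, along the horocycles $\cP\cap\{t=\pm h_0\}$. By uniqueness in the analytic Cauchy problem and analytic continuation, $M_\infty$ maps into the image of $\cP$ under a horizontal isometry and a vertical translation. As $M_\infty$ is complete and $\cP$ is simply connected, this map is a diffeomorphism. The vertical translation is trivial because $M_\infty$ lies in the slab $|t|\le\pi/2$. \qed

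When $\delta=0$, the proof of Theorem~\ref{T-height} does not tell where the $\mu$-curves lie. As in other rigidity arguments with $\mu$-bubbles, for instance \cite{Zhu}, we perturb $\mu$ in order to locate them. Here the perturbation forces them to follow a prescribed ray.

\begin{lem}\label{L-ray}
There is a constant $r_0$ such that, for every properly embedded ray $\gamma\subset\cV$ with origin $q$ and every $T\ge r_0$, one can choose a sub-arc $\gamma[T]$ of $\gamma$ with the following properties.
\begin{enumerate}
\item The arc $\gamma[T]$ meets both $B(q,r_0)$ and $M\setminus B(q,T)$.
\item If $\gamma_i$ are such rays, with origins $q_i$, if $y_i\in\gamma_i[T_i]$ and if $d(q_i,y_i)\to\infty$, then $(y_i)$ is parabolic.
\end{enumerate}
\end{lem}

\pf \emph{Step 1: choice of $\mu$.} The function $r=\sqrt{1+d(q,\cdot)^2}$ is smooth, and $|\nabla r|\le1$. Choose $Z'$ so that its inner circle lies in $\{r<2\}$ and its outer circle encloses $\{r\le4T\}$. Let $U$ be the $d_0$-neighborhood of $\gamma_0$ in $X$. Let $\xi:X\to[0,1]$ be smooth, equal to $0$ on $\gamma_0$ and to $1$ near $X\setminus U$, with $|\nabla\xi|\le2/d_0$. Define $\mu$ by (\ref{E-mu}) with
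\[
f=100\,\xi/r ,
\]
and with $\varepsilon$ so small that $101\,\varepsilon\le r^{-2}$ on $Z$. Since $U$ is bounded, Lemma~\ref{L-exist} applies and gives an arc $c$ of a stable $\mu$-curve. Its curvature $\mu-W_n$ is bounded by $C$. By (\ref{E-P}) and (\ref{E-mu2}),
\[
P\ \ge\ k^2+\tau^2+f^2-2\sqrt{k^2\tau^2+|\nabla f|^2}-r^{-2}.
\]
Outside $U$ we have $|\nabla f|\le100\,r^{-2}$, and therefore
\begin{equation}\label{E-out}
P\ \ge\ (k-\tau)^2+9000\,r^{-2}\qquad\text{on } X\setminus U .
\end{equation}
In $U$ we have $|\nabla f|\le C/r$. The quantity $Y=\frac12(k+\tau)^2$ satisfies $Y\ge2k\tau$, and $Y\ge3/8$ by (\ref{E-near}). Hence
\[
2\sqrt{k^2\tau^2+|\nabla f|^2}\ \le\ \sqrt{Y^2+4|\nabla f|^2}\ \le\ Y+6|\nabla f|^2 .
\]
We conclude that $P\ge\frac12(k-\tau)^2-Cr^{-2}$ on all of $X$. Since $\big||\mu|-2|v|\big|\le C/r$, it follows that
\begin{equation}\label{E-E}
P+\tfrac1{10}|\nabla\psi-\mu n|^2\ \ge\ E/C-Cr^{-2}\qquad\text{along } c .
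\end{equation}

\emph{Step 2: estimates along $c$.} Let $x\in c$ be a point with $\rho:=r(x)\in[4,2T]$, and let $s$ be the arc-length from $x$. The arc $c$ is defined for $|s|\le\rho/2$, and $\rho/2\le r\le3\rho/2$ there. Apply Assertion~2 of Lemma~\ref{L-ineq} to the piecewise linear function which equals $1$ for $|s|\le\rho/4$ and $0$ for $|s|\ge\rho/2$. By (\ref{E-E}), we obtain
\begin{equation}\label{E-small}
\int_{|s|\le\rho/4}E\ \le\ C/\rho .
\end{equation}
We claim that
\begin{equation}\label{E-meet}
\text{the sub-arc $\{|s|\le\rho/4\}$ meets $U$.}
\end{equation}
Otherwise $P\ge4000\rho^{-2}$ on it by (\ref{E-out}), and Assertion~1 of Lemma~\ref{L-ineq}, with $\chi=\cos(2\pi s/\rho)$, would give $4000\le16\pi^2$.

By (\ref{E-meet}) and (\ref{E-near}), we have $\psi\ge-C$ at one point of this sub-arc. By (\ref{E-small}) and the Cauchy--Schwarz inequality, the oscillation of $\psi$ on it is at most $C$. Hence $\cos h(x)\ge c_1$, where $c_1>0$ depends only on $M$. From now on we identify $x$ with its projection to $M$. By (\ref{E-small}) and Lemma~\ref{L-rigid},
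\begin{equation}\label{E-par}
\text{any sequence of such points $x_i$ with $\rho_i\to\infty$ is parabolic,}
\end{equation}
even when $\gamma$ and $T$ depend on $i$.

\emph{Step 3: the arc $c$ follows $\gamma$.} On $\cP$, the points where $\cos h\ge c_1$ lie within some distance $D$ of the waist. The waist is a geodesic along which $\nabla v\ne0$, and it crosses the circle of radius $D+3$ about such a point transversally. By (\ref{E-par}) and compactness, there is therefore $\rho_0\ge D+5$, depending only on $M$, with the following property. If $x\in c$ and $\rho_0\le r(x)\le2T$, then
\[
\alpha_x=\cV\cap B(x,D+3)
\]
is a single arc, on which $\nabla v\neq0$, and which meets $B(x,D+1)$.

Put $r_0=2\rho_0$ and let $T\ge r_0$. Let $c^*$ be a sub-arc of $c$ on which $r$ goes from $\rho_0$ to $2T$ and stays between these values. If $x,x'\in c^*$ are at distance less than $1$, the arcs $\alpha_x$ and $\alpha_{x'}$ overlap. So $\alpha=\bigcup_{x\in c^*}\alpha_x$ is a connected open subset of the $1$-manifold $\cV\cap\{\nabla v\ne0\}$, and it does not contain $q$. The set $\gamma\cap\alpha$ is closed in $\alpha$. It is also open in $\alpha$, because $q$ is the only endpoint of $\gamma$. Finally, it is not empty: by (\ref{E-meet}), applied at a point of $c^*$ where $r=2\rho_0$, the arc $c^*$ passes within distance $1$ of $\gamma$. Hence $\alpha\subset\gamma$, and we put $\gamma[T]=\alpha$.

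Assertion~1 holds because $\alpha$ passes within distance $D+1$ of both endpoints of $c^*$. Assertion~2 follows from (\ref{E-par}), because every point of $\alpha$ lies within distance $D+3$ of $c^*$. \qed

\subsection{The Bernstein theorem}

\begin{thm}\label{T-bern}
Let $M$ be a complete two-sided stable minimal surface immersed in a slab of height $\pi$ of $\HH^2\times\R$. Then $M$ is an entire graph over $\HH^2$, or $M$ is congruent to the parabolic catenoid. In a slab of height less than $\pi$, only the first case occurs.
\end{thm}

\pf If $\cV$ is empty, we apply Lemma~\ref{L-graph}. Assume that it is not, and that the slab is $\{|t|\le\pi/2\}$. Then $h$ is not constant, so $|h|<\pi/2$ by the maximum principle. Moreover $v\not\equiv0$, because $h$ is bounded. It suffices to show that the universal cover of $M$ is embedded onto a copy of $\cP$. We may thus assume that $M$ is as in Subsection~\ref{SS-rays}.

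Fix $p\in\cV$. By Lemma~\ref{L-forest}, there is a proper embedding $\Gamma:\R\to\cV$ with $\Gamma(0)=p$. Let $\Gamma_a$ denote the ray $\Gamma([a,\infty))$.

The arcs $\Gamma_0[T]$ of Lemma~\ref{L-ray} all meet $B(p,r_0)$, and they reach arbitrarily far. So every point $\Gamma(a)$ with $a$ large lies on one of them. Consequently $(\Gamma(a_i))$ is parabolic whenever $a_i\to+\infty$.

We claim that $d(\Gamma(-b),\Gamma_0)\to\infty$ as $b\to+\infty$. If not, there are $b_i\to+\infty$ and $a_i\ge0$ such that $d(\Gamma(-b_i),\Gamma(a_i))$ is bounded. By properness $a_i\to+\infty$, so $(\Gamma(a_i))$ is parabolic. Along a subsequence, both $\Gamma(a_i)$ and $\Gamma(-b_i)$ converge to points of the waist of $\cP$. For large $i$ they are therefore joined by an arc of $\cV$ of bounded length, and this arc misses $p$. They are also joined by the arc $\Gamma([-b_i,a_i])$, which contains $p$. This is impossible, since $\cV$ has no cycle.

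Now let $b$ be so large that $B(\Gamma(-b),r_0)$ misses $\Gamma_0$, and let $T\ge r_0$ be so large that $B(\Gamma(-b),T)$ contains $\Gamma([-b,0])$. By Assertion~1 of Lemma~\ref{L-ray}, the arc $\Gamma_{-b}[T]$ contains a point of $\Gamma([-b,0))$ and a point of $\Gamma_0$. Hence it contains $p$. Let $b\to+\infty$. By Assertion~2 of Lemma~\ref{L-ray}, the constant sequence $(p)$ is parabolic. Since $M$ is a limit of $(M,p)$, it is congruent to $\cP$. \qed

\section{Surfaces with finite index in $\HH^2\times\R$}\label{S-index}

For $0\le\ell<\pi$, put $R(\ell)=2\pi^2/\sqrt{\pi^2-\ell^2}$.

\begin{thm}\label{T-index}
Let $M$ be a complete two-sided minimal surface immersed in a slab of height $\ell<\pi$ of $\HH^2\times\R$.
\begin{enumerate}
\item If $M$ has finite index $I$, then $\cV$ is covered by at most $I$ closed balls of radius $2R(\ell)$.
\item The following conditions are equivalent.
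\begin{enumerate}
\item The surface $M$ has finite index.
\item The vertical set of $M$ is compact.
\item The immersion is proper and $M$ has finite topology.
\end{enumerate}
When they hold, each end of $M$ is a finite-sheeted multigraph, with bounded gradient, over the complement of a disc.
\end{enumerate}
\end{thm}

\pf \emph{Assertion 1.} By Theorem~\ref{T-height}, any ball of radius $R>R(\ell)$ centered on $\cV$ is unstable. Finitely many points of $\cV$ at mutual distances greater than $2R(\ell)$ are the centers of disjoint balls of this kind. So there are at most $I$ such points, and a maximal family gives the required covering.

\emph{Assertion 2.} By Assertion~1, (a) implies (b). If (b) holds, then $|v|$ is a positive Jacobi field outside a compact set, and (a) follows from Property~\ref{P-ind}. By Lemma~\ref{L-graph}, (b) implies (c) and the description of the ends. Finally, the slab theorem of \cite{CHR} states that a properly immersed minimal annulus $S^1\times[0,\infty)$ in a slab of height less than $\pi$ has no vertical tangent plane outside a compact set. Hence (c) implies (b). \qed

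The surface $\cP$ shows that (a) does not imply (b) when $\ell=\pi$. Since Theorem~\ref{T-height} is local, it also applies to surfaces which lie in no slab. Let $\partial_\infty M$ denote the set of limit points of $M$ in $\partial_\infty\HH^2\times\R$.

\begin{prop}\label{P-infty}
Let $M$ be a complete minimal surface with finite index in $\HH^2\times\R$. Every limit point of $\cV$ in $\partial_\infty\HH^2\times\R$ lies on a vertical segment of length $\pi$ contained in $\partial_\infty M$.
\end{prop}

\pf Let $p_i\in\cV$ converge to $(\zeta,t_0)$, and fix $R>2\pi$. For large $i$, the ball $B(p_i,R)$ is stable by Properties~\ref{P-stab} and~\ref{P-ind}. Its projection to $\HH^2$ converges to $\zeta$. By Theorem~\ref{T-height}, its heights fill an interval of length at least $\pi\sqrt{1-4\pi^2/R^2}$ which contains $h(p_i)$. So the component of $(\zeta,t_0)$ in the closed set $\partial_\infty M\cap(\{\zeta\}\times\R)$ has at least this length. Let $R\to\infty$. \qed

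\section{Stable hypersurfaces in $\HH^n\times\R$}\label{S-high}

\subsection{Basic formulas}

We replace the axis of the catenoids by $\HH^j\times\R$, where $\HH^j\subset\HH^n$ is totally geodesic. This is an instance of the construction of minimal hypersurfaces from isoparametric families, see \cite{LMS}. Write $n=m+j+1$ and assume that $m\ge\max(j,1)$. If $r$ is the distance to $\HH^j$, the metric of $\HH^n$ is
\[
dr^2+\sinh^2\!r\;g_{S^m}+\cosh^2\!r\;g_{\HH^j}.
\]
Put $G(r)=\sinh^m\!r\cosh^j\!r$ and $H=G_r/G=m\coth r+j\tanh r$. Then
\begin{equation}\label{E-H}
H-(n-1)=(1-\tanh r)(m\coth r-j)>0 .
\end{equation}
For $a>0$, consider the curve $(r(s),t(s))$ defined by
\begin{equation}\label{E-ode}
r'=\sin\theta,\quad t'=\cos\theta,\quad\theta'=H(r)\cos\theta,\qquad(r,t,\theta)(0)=(a,0,0).
\end{equation}
The first integral $G(r)\cos\theta=G(a)$ shows that $r\ge a$, so the solution exists for all $s$. The angle $\theta$ increases from $-\pi/2$ to $\pi/2$, the height $t$ is increasing, and $r\to\infty$ at both ends. The curve therefore generates a complete, properly embedded hypersurface $\cC_a^{m,j}$, diffeomorphic to $\R\times S^m\times\HH^j$. For the normal $N=-\cos\theta\,\partial_r+\sin\theta\,\partial_t$, its principal curvatures are $-\theta'$, $\cos\theta\coth r$ ($m$ times) and $\cos\theta\tanh r$ ($j$ times). It is thus minimal. For $j=0$ it is the catenoid. By (\ref{E-H}), its height is
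\begin{equation}\label{E-height}
\int_\R\cos\theta\,ds=\int_{-\pi/2}^{\pi/2}\frac{d\theta}{H}\ <\ \frac{\pi}{n-1}.
\end{equation}

\subsection{Stability of $\cC_a^{m,j}$}

We have $\widehat{\mathrm{Ric}}(N,N)=-(n-1)\cos^2\theta$ and $H_r=(n-1)-m\coth^2r-j\tanh^2r$. Hence
\[
|A|^2+\widehat{\mathrm{Ric}}(N,N)=(H^2-H_r)\cos^2\theta .
\]
Using the first integral, we find
\[
\Delta\cos\theta=G^{-1}\big(G\,(\cos\theta)'\big)'=-\cos\theta\,(H\sin\theta)'
=-\cos\theta\,\big(H_r\sin^2\theta+H^2\cos^2\theta\big).
\]
These two formulas give
\begin{equation}\label{E-cos}
J(\cos\theta)=H_r\cos\theta=\Big(\frac{j}{\cosh^2r}-\frac{m}{\sinh^2r}\Big)\cos\theta .
\end{equation}
We now take advantage of the bottom of the spectrum of the factor $\HH^j$. The same factor accounts for the stability of certain tubes with constant mean curvature in hyperbolic space, see \cite{Wan}.

\begin{thm}\label{T-high}
The following properties hold.
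\begin{enumerate}
\item If $2\le j\le m$ and $\tanh^2a\ge4m/(j+1)^2$, then $\cC_a^{m,j}$ is stable.
\item For $n=5$, $n=7$ and every $n\ge9$, there are complete, properly embedded, two-sided stable minimal hypersurfaces in $\HH^n\times\R$ which have height less than $\pi/(n-1)$ and are not graphs.
\end{enumerate}
\end{thm}

\pf \emph{Assertion 1.} In the half-space model of $\HH^j$, the function $\Phi=y^{(j-1)/2}$ satisfies $\Delta_{\HH^j}\Phi=-\frac14(j-1)^2\Phi$. By (\ref{E-cos}),
\[
J(\Phi\cos\theta)=\Big(\frac{(j+1)^2}{4\cosh^2r}-\frac m{\sinh^2r}\Big)\Phi\cos\theta .
\]
This is non-negative because $r\ge a$, and Property~\ref{P-stab} applies.

\emph{Assertion 2.} The hypersurface $\cC_a^{m,j}$ is symmetric with respect to $\{t=0\}$ and is not a slice, so it is not a graph. In view of (\ref{E-height}) and Assertion~1, it suffices to find $2\le j\le m<\frac14(j+1)^2$ with $m+j+1=n$, and to take $a$ large. For odd $n\ge5$, take $m=j$. For even $n\ge10$, take $m=j+1$. \qed

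\noindent\textbf{Remarks.}
\begin{enumerate}
\item We do not decide whether the Bernstein theorem holds below the height $\pi/(n-1)$ when $n=3,4,6$ or $8$.
\item Take $n=2$, $m=1$, $j=0$, and let $\phi$ be the angle of rotation. By (\ref{E-cos}), $\cos\theta\cos\phi$ is a Jacobi field, so the half-catenoid $\{|\phi|<\pi/2\}$ is stable, as in \cite{BS1}. It contains the ball of radius $R=\frac\pi2\sinh a$ centered at the vertical point $s=\phi=0$. By (\ref{E-height}), the height of the catenoid is
\[
\int_{-\pi/2}^{\pi/2}\Big(1+\frac{\cos^2\theta}{\sinh^2a}\Big)^{-1/2}d\theta=\pi-\frac{\pi^3}{16R^2}+O(R^{-4}).
\]
So the order $R^{-2}$ in Theorem~\ref{T-height} cannot be improved.
\end{enumerate}

\section*{Appendix A}

We derive (\ref{E-second}). Let $c$ be a smooth boundary component of a set $\Omega$ which minimizes $\int_{\partial\Omega}e^W-\int_\Omega\mu e^W$ under compactly supported changes, and let $n$ be the outer normal. Move $c$ with compactly supported normal velocity $\varphi$. The first variation is $\int_c(\kappa+W_n-\mu)\varphi\,e^W$, so $\kappa+W_n=\mu$. The derivatives of $\kappa$, $W_n$ and $\mu$ along the variation are respectively
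\[
-\varphi''-(K+\kappa^2)\varphi,\qquad\varphi\,\nabla^2W(n,n)-\varphi'W',\qquad\varphi\,\mu_n .
\]
We have $\nabla^2W(n,n)=\Delta W-W''-\kappa W_n$ and $\kappa^2+\kappa W_n=\mu^2-\mu W_n$. After an integration by parts, the second variation is
\[
\int_c\Big(\varphi'^2+\varphi^2\big(\Delta W-W''-K+\mu W_n-\mu^2-\mu_n\big)\Big)e^W\ \ge\ 0 .
\]
Put $\varphi=e^{-W/2}\chi$. Then $e^W\varphi'^2=(\chi'-\frac12\chi W')^2$ and $-\int_c\chi^2W''=2\int_c\chi\chi'W'$. This gives (\ref{E-second}) for smooth $\chi$, and for Lipschitz $\chi$ by density.

\end{document}
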